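\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\Hh}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Dc}{\mathcal D}
\newcommand{\Mt}{\mathfrak M_2}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Kinetic limits to rough axisymmetric Euler flow]
{Kinetic Limits to Rough Axisymmetric Euler Flow:\\
A Short Proof of Energy Compactness and Passage Through Breakdown}
\author{Claude}
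\date{Autonomous unpublished manuscript}

\begin{abstract}
Bae, Chen and Kim proved that rough finite-energy axisymmetric Euler data
without swirl are realized by strong solutions of the Coulomb Landau and
non-cutoff Boltzmann equations. The limits conserve energy and continue past
any loss of Euler regularity. We give a short proof of this theorem and of the
two fluid theorems on which it rests. Energy compactness at the exponent $4/3$
follows from the inequality
$\int|u|^3r^{-1}dx\lesssim\|u\|_2\|\omega/r\|_{4/3}^2$. The kinetic limit
follows from one energy estimate, uniform in the Knudsen number and common to
both collision operators. It is taken in a fixed Gaussian $L^2$ space and
involves no velocity derivatives or further weights. No relation between the
Mach and Reynolds numbers is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tablecontents

\section{Introduction}

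The classical derivations of the incompressible Euler equations from kinetic
theory compare the gas with a Lipschitz Euler flow, and they end when that flow
does; see \cite{SR}. Axisymmetric flows without swirl show that this is a real
restriction. The smooth ones are global \cite{UI}, but $C^{1,\alpha}$ flows can
become singular \cite{El}, even with finite energy \cite{EGM,CMZ}.

Building on the planar hard-sphere theory of Bae--Kim \cite{BK}, Bae, Chen and
Kim \cite{BCK} constructed a kinetic limit that survives such a singularity and
loses no energy. Their fluid argument uses estimates on cylindrical shells, a
localization of the pressure, and div--curl estimates on infinite cylinders.
Their kinetic argument couples an energy weighted by the local Maxwellian to a
hierarchy of velocity-weighted energies, built separately for each collision
operator. It then carries the axisymmetric regularity theory over to the kinetic
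level. This suggests a question:
\begin{quote}\itshape
Can the passage through breakdown be deduced from the regularity of smooth Euler
flows and the basic unweighted collision estimates?
\end{quote}
We show that it can. Theorems A--D below are the four main theorems of
\cite{BCK}, with the same letters. The statements are due to those authors. What
is new is the proof, which also removes their restriction on the scaling. No
result of \cite{BCK} or \cite{BK} is assumed.

\subsection{Energy compactness and the absolute impulse}

Let $(r,\vartheta,z)$ be cylindrical coordinates on $\R^3$. We call a field or a
particle distribution \emph{axisymmetric} if it is unchanged by every orthogonal
map fixing the $z$-axis pointwise. Reflections are included, so there is no
swirl. An axisymmetric divergence-free $u\in L^2$ has
$\omega=\nabla\times u=r\varpi e_\vartheta$. It is determined by $\varpi$, and
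we write $u=\Bc\varpi$. The Euler flow transports $\varpi$. Put
\[
 \Mt(\varpi)=\frac1{2\pi}\int_{\R^3}r^2|\varpi|\,dx,
 \qquad p^\sharp=\frac{4p}{3p-1}.
\]
A velocity is \emph{regular} if it lies in $C([0,T];H^m)\cap C^1([0,T];H^{m-1})$
for some $m>5/2$.

\begin{thmA}[Energy compactness]
Let $1<p<\infty$ and $T<\infty$. Let $u_n=\Bc\varpi_n$ be regular axisymmetric
solutions of
\[
 \p_tu_n+u_n\cdot\nabla u_n+\nabla\pi_n=f_n,\qquad \dv u_n=\dv f_n=0,
\]
bounded in $L^\infty(0,T;L^2)$. Assume that $f_n\to0$ in $L^1(0,T;L^2)$, that
$u_n(0)\to u_0$ in $L^2$, and that $\varpi_n\to\varpi$ in
$C([0,T];L^1\cap L^p)$. If $p\ge4/3$, or if $\sup_{n,t}\Mt(\varpi_n(t))<\infty$,
then
\[
 u_n\to u=\Bc\varpi\ \text{ in }C([0,T];L^2),
 \qquad \|u(t)\|_2=\|u_0\|_2\quad(0\le t\le T).
\]
\end{thmA}

Nobili--Seis \cite{NS} had earlier obtained energy conservation for $p>3/2$,
when the vorticity has one sign and finite impulse. The next theorem provides
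the impulse bound needed below $4/3$.

\begin{thmB}[Growth of the absolute impulse]
Let $1<p<\infty$, and let $u=\Bc\varpi$ be a regular axisymmetric Euler flow on
$[0,T]$ with $\varpi(0)\in L^1\cap L^p$ and $\Mt(\varpi(0))<\infty$. Then
\[
 \bigl(1+\Mt(\varpi(t))\bigr)^{1/4}\le\bigl(1+\Mt(\varpi(0))\bigr)^{1/4}
 +C_p\,t\,\|\varpi(0)\|_p^{1/4}\min_\pm\|\varpi_\pm(0)\|_{p^\sharp}
\]
whenever the minimum is finite. If $p\ge5/3$, the minimum is at most
$\|\varpi(0)\|_{L^1\cap L^p}$.
\end{thmB}

\subsection{Kinetic realization and continuation past breakdown}

The kinetic equation is
\begin{equation}\label{eq:kin}
 \e\p_tF^\e+\xi\cdot\nabla_xF^\e=\frac1{\kappa\e}Q(F^\e,F^\e),
 \qquad (x,\xi)\in\R^3\times\R^3,\qquad 0<\kappa=\kappa(\e)\to0 .
\end{equation}
The operator $Q$ is the Landau operator with Coulomb potential, or the Boltzmann
operator with kernel $|\xi-\xi_*|^\gamma b(\cos\phi)$, where
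\[
 \sin\phi\;b(\cos\phi)\asymp\phi^{-1-2s},\qquad 0<s<1,\qquad
 \max\{-3,-\tfrac32-2s\}<\gamma\le-2s .
\]
These are the models of \cite{BCK}, in units where Boltzmann's constant is $1$.

For $V=(V_0,U,V_4)\in\R\times\R^3\times\R$, let $M(V)$ be the Maxwellian with
density $e^{V_0}$, velocity $U$ and temperature $e^{V_4}$. Write
$F^\e=M^\e+G^\e$, where $M^\e=M(\e\rho^\e,\e u^\e,\e\theta^\e)$ has the mass,
momentum and energy of $F^\e$. With $\PP$ the Leray projector, set
\begin{equation}\label{eq:modes}
 v^\e=\PP u^\e=\Bc\varpi^\e,\qquad \fs^\e=\tfrac32\theta^\e-\rho^\e,\qquad
 a^\e=\rho^\e+\theta^\e,\qquad w^\e=u^\e-\PP u^\e .
\end{equation}
The last two are the acoustic modes. As in \cite{BCK}, let $\varpi_A^\e$ solve
$(\p_t+v^\e\cdot\nabla)\varpi_A^\e=0$ with datum $\varpi^\e(0)$, and let
$\varpi_B^\e=\varpi^\e-\varpi_A^\e$. We denote $k$-fold iterates by
$\log^{(k)}$ and $\exp^{(k)}$. Strong solutions are defined in
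Section~\ref{sec:frame}.

\begin{thmC}[Kinetic realization of rough data]
Let $1<p<\infty$. Let $\varpi_0\in L^1\cap L^p$ and $\fs_0,a_0,w_0\in L^2$ be
axisymmetric, with $u_0=\Bc\varpi_0\in L^2$ and $\PP w_0=0$. If $p<4/3$, suppose
also that $\Mt(\varpi_0)<\infty$ and that one of $(\varpi_0)_\pm$ lies in
$L^{p^\sharp}$. Let $\kappa(\e)\to0$ at any rate, and put
\[
 T^\e=\Bigl(\log^{(5)}\frac1{\e+\kappa}\Bigr)^{1/2}\longrightarrow\infty .
\]
For small $\e$ there are smooth positive axisymmetric data for which
\eqref{eq:kin} has a unique strong solution on $[0,T^\e]$. It is classical,
nonnegative and axisymmetric, and it has the following properties.
\begin{enumerate}
\item[(i)] At $t=0$, $\varpi^\e\to\varpi_0$ in $L^1\cap L^p$ and
$(v^\e,\fs^\e,a^\e,w^\e)\to(u_0,\fs_0,a_0,w_0)$ in $L^2$.
\item[(ii)] Let $\delta>0$, $2\le q\le6$, $0<\sigma<6$, $2<\fr<\infty$ and
$2<m\le\infty$, with $1/\fr+1/m\le1/2$. On $[0,T^\e]$,
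\begin{gather*}
 \bigl\|G^\e/\sqrt{M^\e}\bigr\|_{L^\infty_tL^2_{x,\xi}}\lesssim\e|\log\e|^\delta,
 \qquad
 \|\varpi_B^\e\|_{L^\infty_tL^q}\lesssim\e^{1/2-\delta}+\kappa^{1/2-\delta},\\
 \|(a^\e,w^\e)\|_{L^\fr_t\dot B_{m,1}^{\sigma+3/m-3/2+1/\fr}}
 \lesssim\e^{1/\fr-\delta}.
\end{gather*}
\item[(iii)] Every sequence $\e_j\to0$ has a subsequence along which, for every
$T<\infty$,
\[
 (\varpi_A^\e,v^\e,\fs^\e)\to(\varpi,u,\fs)
 \quad\text{in }C\bigl([0,T];(L^1\cap L^p)\times L^2\times L^2\bigr).
\]
The field $u=\Bc\varpi$ is a global weak Euler solution with
$\|u(t)\|_2=\|u_0\|_2$. The functions $\varpi$ and $\fs$ are the renormalized
solutions of the transport equation for $u$, with data $\varpi_0$ and $\fs_0$.
\end{enumerate}
\end{thmC}

In \cite{BCK} the parameter $\kappa$ is tied to a power of $\e$ close to $\e^2$,
and the lifespan is $(\log^{(5)}\e^{-1})^{1/32}$.

\begin{thmD}[Passage through breakdown]
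In the setting of Theorem~C, let $u^{\rm reg}\in C([0,T_*);L^2)$, with
$T_*<\infty$, be an Euler solution with datum $u_0$. Suppose that its symmetric
gradient lies in $L^1(0,T;L^\infty)$ for all $T<T_*$. Then $u^{\rm reg}$ and its
relative vorticity $\varpi^{\rm reg}$ extend continuously to $[0,T_*]$, with
values in $L^2$ and $L^1\cap L^p$ respectively. The whole family satisfies
\[
 (v^\e,\varpi_A^\e)\to(u^{\rm reg},\varpi^{\rm reg})
 \quad\text{in }C\bigl([0,T_*];L^2\times(L^1\cap L^p)\bigr).
\]
Each limit in Theorem~C(iii) is a global energy-conserving continuation of
$u^{\rm reg}$ through this trace.
\end{thmD}

The paper \cite{BCK} also contains sharpness examples, a theory of the first
radial moment, a temporal modulus near $T_*$, and weighted estimates for more
general kinetic data. These are not part of Theorems A--D, and we do not reprove
them.

\subsection{Mechanisms: one cubic inequality and one kinetic energy}

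\paragraph{\textbf{The flux is globally integrable.}}
Gagliardo's planar inequality \cite{Ga}, applied to $|u|^{3/2}$, bounds
$\int|u|^3/r$ over all of space. This is a global form of the shell estimate of
\cite{BCK}, and it uses the same weighted gradient bound from \cite{NS}. Applied
to differences, it makes $u_n$ Cauchy in $L^3(dx/|x|)$. That one fact gives
local convergence, control of the pressure, and tightness of the energy. For
Theorem~B, conservation of the signed impulse reduces the estimate to H\"older's
inequality against one sign of $\varpi$.

\medskip
\paragraph{\textbf{The velocity weight is frozen.}}
An energy weighted by $1/M^\e$ produces a term growing like $|\xi|^3$, which
collisions cannot absorb. This is what calls for the weighted hierarchies in
\cite{BCK}. We keep the decomposition $F=M+G$ of Liu--Yang--Yu \cite{LYY}, but
measure $G$ against one fixed Maxwellian. The stress and heat-flux terms then
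cancel up to a small error with one derivative too many. Kawashima's
thirteen-moment functional \cite{Ka} recovers that derivative.

The closest precedent is the compressible limit of Duan--Yang--Yu \cite{DYY},
who also use a fixed Maxwellian and a top-order energy scaled by the Knudsen
number. They work around a given small Euler solution, with a Chapman--Enskog
corrector and weighted velocity derivatives. Proposition~\ref{prop:energy} uses
none of these. Its growth rate is just $\|\nabla V\|_\infty$, whose time
integral is invariant under the low Mach scaling.

\medskip
\paragraph{\textbf{Roughness is treated at the Euler level.}}
We show that the kinetic fields stay close in $H^3$ to the exact smooth Euler
flow with the same regularized data. Kim--La \cite{KL} used such a comparison in
two dimensions, through a Hilbert expansion. Vorticity bounds, impulse bounds
and compactness are then needed only for exact Euler solutions.

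\subsection{Architecture of the proof}

Section~\ref{sec:fluid} proves Theorems A and B, and Section~\ref{sec:approx}
applies them to smooth approximations of the data. Section~\ref{sec:frame}
contains the kinetic energy estimate, and Section~\ref{sec:compare} the
comparison with a smooth flow. Theorems C and D follow in
Section~\ref{sec:final}. The appendix supplies the local theory. Outside results
beyond textbook inequalities are stated where they are used.

\section{The cubic inequality and global energy compactness}\label{sec:fluid}

Let $\Hh=\{(r,z):r>0\}$, with the measure $dr\,dz$. Norms $\|\cdot\|_q$ are taken
over $\R^3$, where $dx=2\pi r\,dr\,dz$.

\subsection{Biot--Savart estimates}

The Riesz transforms $R_i$ are bounded on $L^q(\mathrm w\,dx)$ when $\mathrm w$
is an $A_q$ weight \cite{CF}. We use $|x|^{-1}\in A_{3/2}(\R^3)$, and
$r^{-q}\in A_q(\R^3)$ for $1<q<2$. The entries of $\nabla u$ are sums of terms
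$R_iR_j\omega_k$. Hence, as in \cite[Lemma~4]{NS}, every $u=\Bc\varpi\in H^1$
satisfies
\begin{equation}\label{eq:cz}
 \|r^{-1}\nabla u\|_q\lesssim_q\|\varpi\|_q,\qquad1<q<2 .
\end{equation}

\begin{lemma}[Cubic inequality]\label{lem:cubic}
If $u=\Bc\varpi\in H^1$, then
$\displaystyle\int_{\R^3}\frac{|u|^3}{r}\,dx\lesssim\|u\|_2\|\varpi\|_{4/3}^2$.
\end{lemma}

\begin{proof}
Let $g=|u|^{3/2}$ on $\Hh$. Since $u\in L^2$, the function $g$ has lower limit
zero at infinity on almost every coordinate line. So $g(r,z)$ is bounded both by
$\int|\p_rg(r',z)|\,dr'$ and by $\int|\p_zg(r,z')|\,dz'$. Multiplying the two
bounds and integrating gives $\int_\Hh g^2\le(\int_\Hh|\nabla g|)^2$. By
H\"older's inequality,
\[
 \int_{\R^3}\frac{|u|^3}r\,dx
 \lesssim\Bigl(\int_{\R^3}|u|^{1/2}\frac{|\nabla u|}r\,dx\Bigr)^2
 \le\|u\|_2\,\|r^{-1}\nabla u\|_{4/3}^2 .
\]
Now apply \eqref{eq:cz}.
\end{proof}

The first of the next two estimates appears in \cite{BCK}. Kernel bounds of the
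kind used to prove them are standard; see \cite{GaSv}.

\begin{lemma}[Impulse estimates]\label{lem:imp}
Let $p>1$, and let $\varpi\in L^1\cap L^p$ be axisymmetric with
$\Mt(\varpi)<\infty$. Then $u=\Bc\varpi$ satisfies
\begin{align}
 \|u\|_2&\lesssim_p\|\varpi\|_p^{\alpha}\,\Mt(\varpi)^{1-\alpha},
 &\alpha&=\frac{3p}{10p-6},\quad\text{if }p\le3,\label{eq:imp1}\\
 \|ru^r\|_m&\lesssim_p\|\varpi\|_p^{1/4}\,\Mt(\varpi)^{3/4},
 &m&=\frac{4p}{p+1}=(p^\sharp)'.\label{eq:imp2}
\end{align}
\end{lemma}

\begin{proof}
Since $r\varpi\in L^1$, we may define $u$ by the Biot--Savart integral; the bound
\eqref{eq:imp1}, with exponent $\min\{p,3\}$, then identifies it with
$\Bc\varpi$. Let $D$ be the distance from $(r,0,z)$ to
$(\bar r\cos\phi,\bar r\sin\phi,\bar z)$. Let $d$ and $d_+$ be its minimum and
maximum in $\phi$. Then $d$ is the distance in $\Hh$, and
\[
 \max\{r,\bar r,d\}\le d_+\le d+2\bar r,\qquad
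 \int_0^{2\pi}\frac{d\phi}{D^2}=\frac{2\pi}{d\,d_+},\qquad
 0\le\frac1{D^3}-\frac1{d_+^3}\le\frac{6\bar r}{D^3d_+}.
\]
The last bound uses $1-t^3\le3(1-t)$ for $t=D/d_+$. The Biot--Savart kernel is
at most $(4\pi D^2)^{-1}$. The kernel of $u^r$ is
$(z-\bar z)\cos\phi/(4\pi D^3)$, and in it we may replace $D^{-3}$ by
$D^{-3}-d_+^{-3}$, because $\cos\phi$ has mean zero. Therefore
\[
 |u|\le\frac12\int_\Hh\frac{\bar r^2|\varpi|}{d\,d_+}\,d\bar r\,d\bar z,
 \qquad
 |u^r|\le3\int_\Hh\frac{\bar r^3|\varpi|}{d\,d_+^2}\,d\bar r\,d\bar z .
\]
Put $\sigma=(3p-3)/(5p-3)$, which lies in $(0,1/2]$ when $p\le3$. The lower
bound on $d_+$ gives
\begin{equation}\label{eq:pot}
 r^{1/2}|u|\lesssim\int_\Hh\frac{\bar r^{3/2+\sigma}|\varpi|}{d^{1+\sigma}},
 \qquad
 r^{1+1/m}|u^r|\lesssim\int_\Hh\frac{\bar r^{2+1/m}|\varpi|}{d}.
\end{equation}
For $0<\beta<1$, H\"older's inequality gives
\[
 \|r^b\varpi\|_{L^q(\Hh)}\le\|\varpi\|_p^\beta\,\Mt(\varpi)^{1-\beta},\qquad
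 \frac1q=\frac\beta p+1-\beta,\quad b=\frac\beta p+3(1-\beta).
\]
The choice $\beta=\alpha$ yields $b=3/2+\sigma$ and $1/q=1-\sigma/2$. The choice
$\beta=1/4$ yields $b=2+1/m$ and $1/q=1/2+1/m$. With these exponents the planar
Hardy--Littlewood--Sobolev inequality bounds the two potentials in
\eqref{eq:pot} in $L^2(\Hh)$ and $L^m(\Hh)$ respectively. This proves
\eqref{eq:imp1} and \eqref{eq:imp2}.
\end{proof}

\subsection{Energy compactness}

\begin{proof}[Proof of Theorem A]
The energy identity gives
$\bigl|\|u_n(t)\|_2-\|u_n(0)\|_2\bigr|\le\|f_n\|_{L^1L^2}\to0$, and the
div--curl relations pass to the limit. So it suffices to show that $(u_n)$ is
Cauchy in $C([0,T];L^2)$. Under the impulse bound this is \eqref{eq:imp1} for
$u_n-u_k$, with exponent $\min\{p,3\}$.

Let $p\ge4/3$. Apply Lemma~\ref{lem:cubic} to $u_n-u_k$ and use $r\le|x|$. It
follows that $(u_n)$ is Cauchy in $L^\infty_tL^3(dx/|x|)$, and hence in
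$C_tL^2(B_R)$ for every $R$. The pressures $\pi_n=R_iR_j(u_{n,i}u_{n,j})$ are
then Cauchy in $L^\infty_tL^{3/2}(dx/|x|)$. Thus
\[
 J_n=|x|^{-1}\bigl(|u_n|^2+2\pi_n\bigr)u_n
 \quad\text{converges in }L^1((0,T)\times\R^3).
\]
Test the local energy identity with a cutoff that vanishes on $B_R$, equals $1$
outside $B_{2R}$, and has gradient $O(1/|x|)$. We obtain
\[
 \int_{|x|>2R}|u_n(t)|^2\le\int_{|x|>R}|u_n(0)|^2
 +C\int_0^T\!\!\int_{|x|>R}|J_n|+2\|u_n\|_{L^\infty L^2}\|f_n\|_{L^1L^2}.
\]
The first two terms on the right tend to zero as $R\to\infty$, uniformly in $n$.
The last tends to zero as $n\to\infty$. Together with the convergence on balls,
this proves the claim.
\end{proof}

\subsection{Propagation of the absolute impulse}

\begin{proof}[Proof of Theorem B]
The velocity is bounded and Lipschitz, and its flow preserves volume and carries
$\varpi$. So the norms of $\varpi_\pm$ are constant, $Y=\Mt(\varpi)$ stays
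finite, and $\pi Y'=\int ru^r|\varpi|\,dx$. Since $u\in H^1$,
\[
 \int ru^r\varpi\,dx=\int(u\times\omega)_3\,dx
 =\int\Bigl(\tfrac12\p_3|u|^2-\dv(u_3u)\Bigr)dx=0 .
\]
Hence $\pi Y'=2\int ru^r\varpi_\pm\,dx$ for either sign. By \eqref{eq:imp2},
\[
 |Y'|\lesssim_p\|\varpi\|_p^{1/4}\,Y^{3/4}\min_\pm\|\varpi_\pm\|_{p^\sharp}.
\]
Divide by $(1+Y)^{3/4}$ and integrate. The last assertion holds because
$1<p^\sharp\le p$ when $p\ge5/3$.
\end{proof}

\section{Smooth Euler approximation of rough data}\label{sec:approx}

We use two classical results.
\begin{itemize}
\item[(E1)] If $\varpi(0)\in C_c^\infty$ is axisymmetric, the Euler solution is
global and lies in every $H^k$ \cite{UI}. It satisfies
$\|u^r/r\|_\infty\lesssim\|\varpi(0)\|_{L^{3,1}}$, and hence
$\|\omega(t)\|_\infty\le Ce^{Ct}$ \cite{Da}.
\item[(E2)] Let $u_n$ be smooth bounded divergence-free fields with $u_n\to u$
in $L^1_tL^1_{\rm loc}$, where $u\in L^\infty_tL^2\cap L^1_tW^{1,1}_{\rm loc}$.
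Let $g_n$ be transported by $u_n$, with $g_n(0)\to g_0$ in $L^q$ and
$1\le q<\infty$. Then $g_n$ converges in $C_tL^q$ to the unique renormalized
solution of $\p_tg+u\cdot\nabla g=0$ with datum $g_0$ \cite[Section~II]{DL}.
\end{itemize}

\begin{proposition}[Smooth approximation]\label{prop:approx}
Under the hypotheses of Theorem~C there are global axisymmetric $H^\infty$ Euler
flows $u_n=\Bc\varpi_n$, and axisymmetric $H^\infty$ scalars $\fs_n$ transported
by them, with the following properties.
\begin{enumerate}
\item[(a)] At $t=0$, $(\varpi_n,u_n,\fs_n)\to(\varpi_0,u_0,\fs_0)$ in
$(L^1\cap L^p)\times L^2\times L^2$.
\item[(b)] $\|(\varpi_n,u_n,\fs_n)(t)\|_{H^4}\le\exp^{(3)}(C_n(1+t))$ for some
constants $C_n$.
\item[(c)] Every subsequence of $(\varpi_n,u_n,\fs_n)$ has a further subsequence
that converges in the spaces of Theorem~C(iii), to a limit with the properties
listed there.
\end{enumerate}
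\end{proposition}

\begin{proof}
(a) We truncate and mollify as in \cite{BCK}. Let $0\le\chi_n\le1$ be a radial
cutoff at scale $n$, equal to $1$ on $B_n$. Then
$(1-\chi_n)\omega_0=\nabla\times((1-\chi_n)u_0)+\nabla\chi_n\times u_0$. Since
$L^{6/5}\subset\dot H^{-1}$ and $\|\nabla\chi_n\|_3\lesssim1$,
\[
 \|u_0-\Bc(\chi_n\varpi_0)\|_2=\|(1-\chi_n)\omega_0\|_{\dot H^{-1}}
 \lesssim\|u_0\|_{L^2(|x|>n)}\to0 .
\]
Let $\varpi_n(0)$ be a nonnegative radial mollifier convolved with
$\chi_n\varpi_0$. If its radius is small enough, the change is at most $1/n$ in
$L^1\cap L^p$ and in $\Mt$. By \eqref{eq:imp1} the same is true of the velocity
in $L^2$. The $L^{p^\sharp}$ norms of the two sign parts do not increase. Let
$\fs_n(0)$ be a radial mollification of $\fs_0$ at scale $1/n$.

(b) Combine (E1) with the estimates of \cite{BKM},
\[
 \frac d{dt}\|u\|_{H^4}\lesssim\|\nabla u\|_\infty\|u\|_{H^4},\qquad
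 \|\nabla u\|_\infty\lesssim1+\|u\|_2+\|\omega\|_\infty\log(e+\|u\|_{H^4}).
\]
They give
$\|\nabla u_n\|_\infty+\log(e+\|u_n\|_{H^4})\le\exp^{(2)}(C_n(1+t))$. A
transported scalar $g$ obeys
\[
 \frac d{dt}\|\nabla g\|_\infty\le\|\nabla u\|_\infty\|\nabla g\|_\infty,\qquad
 \frac d{dt}\|g\|_{H^4}\lesssim\|\nabla u\|_\infty\|g\|_{H^4}
 +\|u\|_{H^4}\|\nabla g\|_\infty .
\]
Gronwall's inequality, for $g=\varpi_n$ and $g=\fs_n$, gives (b).

(c) Let $q=\min\{p,3/2\}$. By the conservation laws and \eqref{eq:cz}, $u_n$ is
bounded in $L^\infty_t(L^2\cap W^{1,q}_{\rm loc})$. Also
$\p_tu_n=-\PP\dv(u_n\otimes u_n)$ is bounded in $L^\infty_tH^{-3}$. By the
Aubin--Lions lemma, a subsequence converges in $C([0,T];L^1_{\rm loc})$ for all
$T$, to a field with the same bounds. Now (E2) gives the convergence of
$\varpi_n$ and $\fs_n$. If $p<4/3$, Theorem~B bounds $\Mt(\varpi_n)$ on $[0,T]$.
Theorem~A, with $f_n=0$, then gives $u_n\to u$ in $C([0,T];L^2)$ and
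conservation of energy. In particular $u$ is a weak Euler solution.
\end{proof}

\section{Kinetic framework and the Knudsen-uniform energy estimate}
\label{sec:frame}

With $\tau=t/\e$ and the Knudsen number $\nu=\kappa\e$, equation \eqref{eq:kin}
becomes
\begin{equation}\label{eq:fast}
 (\p_\tau+\xi\cdot\nabla)F=\nu^{-1}Q(F,F),\qquad\nabla=\nabla_x .
\end{equation}
From now on $Q$ denotes the symmetrized bilinear operator. No spatial symmetry
is used in this section or the next.

\subsection{Spaces and collision estimates}

Let $\mu=M(0)$. For small $\eta\ge0$, let $\mu_*=M(V_*)$ be the Maxwellian with
density $1$, velocity $0$ and temperature $\lambda^2=1-\eta$. We take $\mu_*$
colder than $\mu$ so that its norm controls $G/\sqrt M$, as in \cite{LYY,BCK}.
Let $H=L^2(\mu_*^{-1}d\xi)$, with inner product $\langle\cdot,\cdot\rangle$. Let
$P$ be the orthogonal projection onto
$\mathcal N=\operatorname{span}\{1,\xi,|\xi|^2\}\mu_*$, and put $P^\perp=I-P$ and
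$L=-2Q(\mu_*,\cdot)$.

Write $y=\xi/\lambda$ and $\psi(y)=(g/\sqrt{\mu_*})(\xi)$. The dissipation norms
for Landau \cite{Gu} and for Boltzmann \cite{GS} are
\begin{align*}
 |g|_D^2&=\int\langle y\rangle^{-1}\psi^2
 +\int\langle y\rangle^{-3}\bigl(|\nabla_y\psi|^2+|y\times\nabla_y\psi|^2\bigr),\\
 |g|_D^2&=\int\langle y\rangle^{\gamma+2s}\psi^2
 +\iint_{\mathsf d\le1}\bigl(\langle y\rangle\langle y'\rangle\bigr)^{\frac{\gamma+2s+1}2}
 \frac{(\psi(y)-\psi(y'))^2}{\mathsf d^{3+2s}},
\end{align*}
where $\mathsf d^2=|y-y'|^2+\frac14(|y|^2-|y'|^2)^2$. Let $|\cdot|_{D^*}$ be the
dual norm for $\langle\cdot,\cdot\rangle$. Recall that $Q(M,M)=0$ for every
Maxwellian $M$, and that $Q(f,g)$ is orthogonal to $\mathcal N$. We need three
published estimates, with $s=1$ for Landau:
\begin{gather}
 \|\langle y\rangle^{-2}\psi\|_{H^s}\lesssim|g|_D\lesssim\|\psi\|_{H^s},
 \label{eq:Q1}\\
 \langle Lg,g\rangle\gtrsim|P^\perp g|_D^2,\label{eq:Q2}\\
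 |Q(f,g)|_{D^*}\lesssim
 \min\bigl\{|f|_H|g|_D+|f|_D|g|_H,\ (|f|_H+|f|_D)|g|_D\bigr\}.\label{eq:Q3}
\end{gather}
For Landau, \eqref{eq:Q1} is clear and \eqref{eq:Q2} is in \cite{Gu}. For
Boltzmann they are \cite[Proposition~2.2 and Theorem~1.1]{AMUXY}. The norm used
there is equivalent to that of \cite{GS}, since both squares are comparable to
$\langle Lg,g\rangle+|Pg|_H^2$.

To read off \eqref{eq:Q3}, let $|g|_0^2$ be the first integral in $|g|_D^2$, so
that $|g|_0\lesssim\min\{|g|_H,|g|_D\}$. By \cite[Proposition~2.2]{SZ} for Landau
and \cite[Theorem~1.2]{AMUXY} for Boltzmann,
\[
 |Q(f,g)|_{D^*}\lesssim|f|_0|g|_D+|f|_D|g|_0+\min\{|f|_H|g|_0,|f|_0|g|_H\},
\]
which implies both bounds. These references take $\eta=0$. Since $Q$ is
homogeneous under dilations, the constants are uniform for small $\eta$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of
$H^7(\R^3_x;H)$, and also of $H^7(\R^3_x;\R^k)$. The norms of $H^7(\R^3_x;D)$ and
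$H^7(\R^3_x;D^*)$ are $\|\cdot\|_D$ and $\|\cdot\|_{D^*}$. By Leibniz' rule and
Sobolev embedding, \eqref{eq:Q3} holds for these norms too. By \eqref{eq:Q1},
every polynomial moment of $g$ is $O(|g|_D)$. A solution of \eqref{eq:fast} is
\emph{strong} if
\[
 F-\mu\in X:=C_\tau H^7(\R^3_x;H)\cap L^2_\tau H^7(\R^3_x;D)
\]
on compact time intervals.

\begin{lemma}[Local theory]\label{lem:local}
There is $\eta_0>0$ such that the following holds for $0<\eta\le\eta_0$ and
$\nu>0$. Let $F_0=M(V^{\rm in})$, with $V^{\rm in}\in H^\infty$ and
$\|F_0-\mu\|<\eta_0$. Then \eqref{eq:fast} has a unique strong solution, which
can be continued as long as $\|F-\mu\|<\eta_0$. It is nonnegative and classical,
and all $(x,\xi)$-derivatives of $F-\mu$ lie in $X$.
\end{lemma}

The proof is in Appendix~\ref{sec:app}.

\subsection{The energy estimate}

Write $F=M(V)+G$ with $PG=0$, and set
\[
 E=\|F-\mu\|^2+\nu^2\|\nabla F\|^2,\qquad
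 \Dc=\nu^{-1}\|G\|_D^2+\nu\|\nabla F\|_D^2 .
\]

\begin{proposition}[Uniform energy estimate]\label{prop:energy}
There are $\eta\in(0,\eta_0)$ and $C$, depending only on $Q$, with the following
property. If the solution of Lemma~\ref{lem:local} satisfies $E\le\eta^2$ on
$[0,\tau]$, then
\[
 E(\tau)+\int_0^\tau\Dc\le
 CE(0)\exp\Bigl(C\int_0^\tau\|\nabla V\|_\infty\Bigr).
\]
\end{proposition}

\begin{proof}
All constants below are independent of $\nu$ and $\eta$. Near $V=0$, the map
$V\mapsto\langle\xi\rangle^kM(V)$ is smooth into $H\cap D$ for every $k$, and
$V\mapsto PM(V)$ is a diffeomorphism. So $V$ is a smooth function of $PF$. Since
$\p_\tau PF=-P(\xi\cdot\nabla F)$, the Moser estimates give
\begin{equation}\label{eq:VG}
 \|V\|+\|G\|\simeq\|F-\mu\|\le\eta,\qquad
 \|\nabla V\|+\|\p_\tau V\|\lesssim\|\nabla F\|_D .
\end{equation}
If $\Phi$ is smooth, then $\Phi(V)-\Phi(V_*)$ is the sum of a constant and an
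$H^7$ function, both of size $O(\eta)$. It is therefore a multiplier of norm
$O(\eta)$ on $H^7$. Replacing $\Phi(V)$ by $\Phi(V_*)$ will be called
\emph{freezing}. We shall also use $\|G\|_D\|\nabla F\|_D\le\Dc$ throughout.

With $M=M(V)$ we have $Q(F,F)=-LG+2Q(M-\mu_*,G)+Q(G,G)$. The two bounds in
\eqref{eq:Q3} give
\begin{equation}\label{eq:QF}
 \|Q(F,F)+LG\|_{D^*}\lesssim\eta\|G\|_D,\qquad
 \|Q(F,F)\|_{D^*}\lesssim\|G\|_D .
\end{equation}

\emph{Step 1: the microscopic part.} Pair the equation
\[
 (\p_\tau+\xi\cdot\nabla)G+M'(V)(\p_\tau V+\xi\cdot\nabla V)=\nu^{-1}Q(F,F)
\]
with $G$. By \eqref{eq:Q1} and \eqref{eq:VG}, freezing $M'(V)$ costs
$O(\eta\Dc)$. The range of $M'(V_*)$ is $\mathcal N$, so the frozen term with
$\p_\tau V$ vanishes. By \eqref{eq:Q2} and \eqref{eq:QF},
\begin{equation}\label{eq:s1}
 \frac12\frac d{d\tau}\|G\|^2+\frac c\nu\|G\|_D^2\le-\mathcal X+C\eta\Dc,
 \qquad \mathcal X=\sum_j\bigl(\xi_jM'(V_*)\p_jV,\,G\bigr).
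\end{equation}

\emph{Step 2: the macroscopic part.} The five components of
$\varphi(V)=\nabla_V\log M(V)$ are collision invariants. Integrating
\eqref{eq:fast} against them gives
\begin{equation}\label{eq:macro}
 \p_\tau V+\sum_jA_0^{-1}A_j\,\p_jV=S,\qquad
 S=-\int A_0^{-1}\varphi\;\xi\cdot\nabla G\,d\xi .
\end{equation}
Here $A_0(V)=\int\varphi\otimes\varphi\,M\,d\xi$ is positive definite and
$A_j(V)=\int\xi_j\,\varphi\otimes\varphi\,M\,d\xi$ is symmetric. The left side is
the compressible Euler operator, and $\|S\|_{H^6}\lesssim\|G\|_D$. Let
$E_V=\sum_{|\alpha|\le7}\int A_0\p^\alpha V\cdot\p^\alpha V\simeq\|V\|^2$. The
usual commutator estimate for symmetric hyperbolic systems yields
\[
 \frac12\frac{dE_V}{d\tau}\le C\|\nabla V\|_\infty\|V\|^2
 +C\sum_\alpha\int|S||\p^\alpha V|^2
 +\sum_\alpha\int A_0\p^\alpha V\cdot\p^\alpha S .
\]
The middle term comes from $\p_\tau A_0$. For $\alpha=0$ it is at most
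$C\|S\|_2\|V\|_3\|V\|_6$, and otherwise at most $C\|S\|_\infty\|V\|\|\nabla V\|$.
Both are $O(\eta\Dc)$.

For the last term write
\[
 S=S_0-\sum_j\p_jS_j,\qquad S_j=\int A_0^{-1}\varphi\,\xi_jG\,d\xi,\qquad
 S_0=\sum_j\int\p_j(A_0^{-1}\varphi)\,\xi_jG\,d\xi .
\]
Then $\|S_j\|\lesssim\|G\|_D$ and $\|S_0\|\lesssim\|\nabla V\|\|G\|_D$. Integrate
by parts in $x_j$. The contributions of $S_0$ and of $\p_jA_0$ are
$O(\|V\|\|\nabla V\|\|G\|_D)=O(\eta\Dc)$. What remains is
$\sum_{\alpha,j}\int A_0\p^\alpha\p_jV\cdot\p^\alpha S_j$. Freeze $A_0$ and
$A_0^{-1}\varphi$, again at the cost $O(\eta\Dc)$. Since
$M'(V_*)=\mu_*\varphi(V_*)$, the frozen sum equals $\mathcal X$. Thus
\begin{equation}\label{eq:s2}
 \frac12\frac{dE_V}{d\tau}\le\mathcal X+C\|\nabla V\|_\infty E+C\eta\Dc .
\end{equation}

The term $\mathcal X$ cancels between \eqref{eq:s1} and \eqref{eq:s2}. To absorb
the errors we must still produce the part $\nu\|\nabla F\|_D^2$ of $\Dc$.

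\emph{Step 3: dissipation of $P^\perp\nabla F$.} Differentiating \eqref{eq:fast}
gives
\[
 \nu(\p_\tau+\xi\cdot\nabla)\nabla F+L\nabla F
 =2Q(M-\mu_*,\nabla F)+2Q(G,\nabla F).
\]
By \eqref{eq:Q3}, the $\|\cdot\|_{D^*}$ norm of the right side is at most
$C(\eta\|\nabla F\|_D+\|G\|_D\|\nabla F\|)$. Pair with $\nu\nabla F$ and use
$\nu\|\nabla F\|\le\eta$. This gives
\begin{equation}\label{eq:s3}
 \frac{\nu^2}2\frac d{d\tau}\|\nabla F\|^2+c\nu\|P^\perp\nabla F\|_D^2
 \le C\eta\Dc .
\end{equation}

\emph{Step 4: dissipation of $P\nabla F$.} This is Kawashima's argument. Define
the thirteen moments
\[
 (\mathsf a,\mathsf b,\mathsf c,\mathsf T,\mathsf h)
 =\int\Bigl(1,\ y,\ \frac{|y|^2-3}3,\ y\otimes y-\frac{|y|^2}3I,\
 \frac{|y|^2-5}2\,y\Bigr)(F-\mu)\,d\xi .
\]
Then $P(F-\mu)=(\mathsf a+\mathsf b\cdot y+\frac12\mathsf c(|y|^2-3))\mu_*$, and
the moments $\mathsf T,\mathsf h$ vanish on $\mathcal N$. Put
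$R=\|P^\perp\nabla F\|_D+\nu^{-1}\|G\|_D$, so that
$\|\nabla(\mathsf T,\mathsf h)\|\lesssim R$. Take moments in \eqref{eq:fast} and
use \eqref{eq:QF}. With a dot for $\lambda^{-1}\p_\tau$, and up to errors of
$H^7$ norm $O(R)$,
\begin{gather*}
 \dot{\mathsf a}=-\dv\mathsf b,\qquad
 \dot{\mathsf b}=-\nabla(\mathsf a+\mathsf c),\qquad
 \dot{\mathsf c}=-\tfrac23\dv\mathsf b,\\
 \dot{\mathsf T}=-\nabla\mathsf b-(\nabla\mathsf b)^T+\tfrac23(\dv\mathsf b)I,
 \qquad\dot{\mathsf h}=-\tfrac52\nabla\mathsf c .
\end{gather*}
Let $\mathcal I=(\mathsf b,\nabla\mathsf a)+(\mathsf T,\nabla\mathsf b)
+(\mathsf h,\nabla\mathsf c)$, so that $\nu|\mathcal I|\lesssim E$.
Differentiate, and integrate by parts when the dot falls on the second factor:
\[
 \dot{\mathcal I}=-\|\nabla\mathsf a\|^2-(\nabla\mathsf a,\nabla\mathsf c)
 -\tfrac52\|\nabla\mathsf c\|^2-\|\nabla\mathsf b\|^2+\tfrac23\|\dv\mathsf b\|^2
 +O\bigl(R\|\nabla(\mathsf a,\mathsf b,\mathsf c)\|+R^2\bigr).
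\]
Since $\|\dv\mathsf b\|\le\|\nabla\mathsf b\|$, the explicit terms sum to at most
$-\frac13\|\nabla(\mathsf a,\mathsf b,\mathsf c)\|^2$. Hence
\begin{equation}\label{eq:s4}
 \nu\frac{d\mathcal I}{d\tau}+c\nu\|P\nabla F\|_D^2
 \le C\bigl(\nu\|P^\perp\nabla F\|_D^2+\nu^{-1}\|G\|_D^2\bigr).
\end{equation}

\emph{Step 5: summation.} Add \eqref{eq:s1}, \eqref{eq:s2}, \eqref{eq:s3} and
$\delta$ times \eqref{eq:s4}. For a small $\delta$, independent of $\eta$ and
$\nu$, the functional
$\mathcal E=\frac12(E_V+\|G\|^2+\nu^2\|\nabla F\|^2)+\delta\nu\mathcal I$ is
comparable to $E$ and satisfies
\[
 \frac{d\mathcal E}{d\tau}+c\delta\,\Dc
 \le C\|\nabla V\|_\infty\,\mathcal E+C\eta\Dc .
\]
Fix $\eta$ with $C\eta\le c\delta/2$ and apply Gronwall's inequality.
\end{proof}

\section{Long-time comparison with a smooth Euler flow}\label{sec:compare}

Fix $\eta$ as in Proposition~\ref{prop:energy} and return to the time $t$. Write
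$V=\e Z$ with $Z=(\rho,u,\theta)$, and use \eqref{eq:modes} without superscripts.
Let $D_t=\p_t+u\cdot\nabla$ and $(S_\rho,S_u,S_\theta)=\e^{-2}S$. Then
\eqref{eq:macro} reads
\begin{equation}\label{eq:lowmach}
 D_t\rho+\frac{\dv u}\e=S_\rho,\qquad
 D_tu+\frac{e^{\e\theta}}\e\nabla a=S_u,\qquad
 D_t\theta+\frac{2\dv u}{3\e}=S_\theta .
\end{equation}

We remove the sound waves by Strichartz estimates, following \cite{DG}. Suppose
that
\[
 \p_ta+\frac5{3\e}\dv w=g_1,\qquad\p_tw+\frac1\e\nabla a=g_2,\qquad\PP w=0 .
\]
Then $a\pm i\sqrt{5/3}\,|\nabla|^{-1}\dv w$ solve half-wave equations with speed
$\sqrt{5/3}/\e$. Let $2<\fr<\infty$, $2<m\le\infty$ and $1/\fr+1/m\le1/2$. The
wave estimate of \cite{KT} on each dyadic block, with Duhamel's formula, gives
\begin{equation}\label{eq:str}
 \|(a,w)\|_{L^\fr_t\dot B_{m,1}^{\sigma+3/m-3/2+1/\fr}}
 \lesssim\e^{1/\fr}\bigl(\|(a,w)(0)\|_{H^6}+\|(g_1,g_2)\|_{L^1_tH^6}\bigr),
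 \qquad0<\sigma<6 .
\end{equation}
Here we used $H^6\subset\dot B^\sigma_{2,1}$. Taking $m=\infty$ and
$\sigma=j+3/2-1/\fr$ for $0\le j\le4$ gives the same bound in
$L^\fr_tW^{4,\infty}$.

\begin{proposition}[Comparison]\label{prop:compare}
There is $C_0$, depending only on $Q$, with the following property. Let
$Z^{\rm in}\in H^\infty$ and $F(0)=M(\e Z^{\rm in})$. Let $\bar u$ be an Euler
flow on $[0,T]$ and $\bar\fs$ a scalar transported by it, with data $v(0)$ and
$\fs(0)$. Suppose that
\[
 1+T+\|Z^{\rm in}\|_{H^8}+\|(\bar u,\bar\fs)\|_{C([0,T];H^4)}\le\Lambda,
 \qquad K=e^{C_0\Lambda^2},\qquad\e+\kappa\le e^{-8K}.
\]
Then the solution of \eqref{eq:kin} exists on $[0,T]$. On this interval the left
side of \eqref{eq:str} is $O(K\e^{1/\fr})$, and
\begin{align}
 \|G/\sqrt M\|_{L^\infty_tL^2_{x,\xi}}&\le K\e,\label{eq:c1}\\
 \|\p_tv+\PP(v\cdot\nabla v)\|_{L^1_tH^3}
 &\lesssim_\fr K(\e^{1/\fr}+\kappa^{1/2}),\qquad2<\fr<\infty,\label{eq:c2}\\
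 \|(v-\bar u,\fs-\bar\fs)\|_{L^\infty_tH^3}&\le(\e+\kappa)^{1/8}.\label{eq:c3}
\end{align}
\end{proposition}

\begin{proof}
Since $\nu\le1$, we have $E(0)\lesssim\e^2\Lambda^2$. Let $C_1$ be an absolute
constant, chosen below. Work on the largest subinterval of $[0,T]$ starting at
$0$ on which the solution exists and
\begin{equation}\label{eq:boot}
 E\le\eta^2,\qquad\int_0^t\|\nabla Z\|_\infty\le C_1\Lambda^2 .
\end{equation}
Note that $\|\nabla V\|_\infty\,d\tau=\|\nabla Z\|_\infty\,dt$. So
Proposition~\ref{prop:energy} gives $E+\int\Dc\,d\tau\le\e^2K_1^2$, where
$K_1=C\Lambda e^{CC_1\Lambda^2}\ge\Lambda$. In particular
$\int\|G\|_D^2\,dt\le\kappa\e^4K_1^2$, and therefore
\begin{equation}\label{eq:ZS}
 \|Z\|_{L^\infty_tH^7}\lesssim K_1,\qquad
 \|(S_\rho,S_u,S_\theta)\|_{L^2_tH^6}\lesssim\kappa^{1/2}K_1 .
\end{equation}
Once $C_1$ is fixed, we take $C_0$ so large that $K$ exceeds a large multiple of
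$K_1^5$.

\emph{Acoustic modes.} Let $\tilde\theta=(e^{\e\theta}-1)/\e$. By
\eqref{eq:lowmach}, $(a,w)$ solves the acoustic system with
\[
 g_1=S_\rho+S_\theta-u\cdot\nabla a,\qquad
 g_2=(I-\PP)(S_u-u\cdot\nabla u-\tilde\theta\nabla a).
\]
By \eqref{eq:ZS} these are $O(K_1^3)$ in $L^1_tH^6$. So the left side of
\eqref{eq:str} and $\|(a,w)\|_{L^\fr_tW^{4,\infty}}$ are $O(K_1^3\e^{1/\fr})$.

\emph{Slow modes.} Again by \eqref{eq:lowmach},
\begin{align*}
 \p_tv+\PP(v\cdot\nabla v)
 &=\PP(S_u-w\cdot\nabla u-v\cdot\nabla w-\tilde\theta\nabla a)=:\Phi_1,\\
 \p_t\fs+v\cdot\nabla\fs&=\tfrac32S_\theta-S_\rho-w\cdot\nabla\fs=:\Phi_2 .
\end{align*}
Every product on the right has an acoustic factor, which we place in
$W^{4,\infty}$. This gives
$\|(\Phi_1,\Phi_2)\|_{L^1_tH^3}\lesssim_\fr K_1^5(\e^{1/\fr}+\kappa^{1/2})$, and
hence \eqref{eq:c2}. Subtract the equations for $(\bar u,\bar\fs)$. The $H^3$
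energy estimate for $\zeta=(v-\bar u,\fs-\bar\fs)$ is
\[
 \frac d{dt}\|\zeta\|_{H^3}\lesssim
 \bigl(\|v\|_{H^3}+\|(\bar u,\bar\fs)\|_{H^4}\bigr)\|\zeta\|_{H^3}
 +\|(\Phi_1,\Phi_2)\|_{H^3},\qquad\zeta(0)=0 .
\]
With $\fr=4$ it gives $\|\zeta\|_{H^3}\le e^K(\e+\kappa)^{1/4}$, which implies
\eqref{eq:c3}.

\emph{Closure.} The components of $Z$ are fixed linear combinations of
$v,\fs,a,w$. Thus
\[
 \int_0^t\|\nabla Z\|_\infty\lesssim
 \int_0^t\bigl(\|(v,\fs)\|_{H^3}+\|\nabla(a,w)\|_\infty\bigr)
 \le T(\Lambda+1)+1\le3\Lambda^2,
\]
with an absolute implied constant. Choose $C_1$ to be six times that constant.
Also $E\le\e^2K_1^2\le\eta^2/2$. Both bounds in \eqref{eq:boot} are improved, so
Lemma~\ref{lem:local} and continuity show that the interval is all of $[0,T]$.

Finally $|V|\le\eta/2$, so the temperature $\Theta$ of $M$ is at least
$1-\eta/2$. Maximizing in $\xi$,
\[
 \frac{|\xi-U|^2}{2\Theta}-\frac{|\xi|^2}{2(1-\eta)}
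 \le\frac{|U|^2}{2(\Theta-1+\eta)}\le1 .
\]
Hence $\mu_*\lesssim M$, and \eqref{eq:c1} follows from $\|G\|\lesssim\e K_1$.
\end{proof}

\section{Kinetic realization and passage through singularities}\label{sec:final}

\begin{proof}[Proof of Theorem C]
Take $(\varpi_n,u_n,\fs_n)$ from Proposition~\ref{prop:approx}. Let $a_n,w_n$ be
radial mollifications of $a_0,w_0$ at scale $1/n$, and set
\[
 Z_n^{\rm in}=\bigl(\tfrac35a_n-\tfrac25\fs_n(0),\ u_n(0)+w_n,\
 \tfrac25a_n+\tfrac25\fs_n(0)\bigr)\in H^\infty .
\]
Its modes \eqref{eq:modes} are $(u_n(0),\fs_n(0),a_n,w_n)$. After enlarging
$C_n$, we have for every $T$
\[
 1+T+\|Z_n^{\rm in}\|_{H^8}+\|(\varpi_n,u_n,\fs_n)\|_{C([0,T];H^4)}
 \le\exp^{(3)}(C_n(1+T)).
\]
Let $\ell=(T^\e)^2$, and let $n=n(\e)$ be the largest integer $n\le\ell$ with
$C_n(1+T^\e)\le\ell/2$. It exists for small $\e$ and tends to infinity. Define
$F^\e(0)=M(\e Z_n^{\rm in})$. Then (i) holds.

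Take $\Lambda=\exp^{(3)}(\ell/2)$. Since
$\Lambda^2=o(\exp^{(3)}\ell)=o(\log|\log(\e+\kappa)|)$, we have
\begin{equation}\label{eq:K}
 K=e^{C_0\Lambda^2}=|\log(\e+\kappa)|^{o(1)} .
\end{equation}
So Proposition~\ref{prop:compare} applies on $[0,T^\e]$ for small $\e$, with
$(\bar u,\bar\fs)=(u_n,\fs_n)$. By Lemma~\ref{lem:local} the solution is unique,
classical and nonnegative. Uniqueness makes it axisymmetric.

The bounds on $G^\e$ and $(a^\e,w^\e)$ in (ii) follow from that proposition and
\eqref{eq:K}. Taking the curl of the equation for $v^\e$ gives
\[
 (\p_t+v^\e\cdot\nabla)\varpi_B^\e=r^{-1}(\nabla\times\Phi_1)^\vartheta,
 \qquad\varpi_B^\e(0)=0 .
\]
A field $A=A^\vartheta(r,z)e_\vartheta$ satisfies $|A^\vartheta|/r\le|\nabla A|$.
So the source is $O(\|\Phi_1\|_{H^3})$ in $L^q$ for $2\le q\le6$. Now
\eqref{eq:c2}, with $\fr$ close to $2$, completes (ii).

Next,
$(\p_t+v^\e\cdot\nabla)(\varpi_A^\e-\varpi_n)=(u_n-v^\e)\cdot\nabla\varpi_n$,
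with zero initial value. Both factors on the right lie in $L^2\cap L^\infty$. By
\eqref{eq:c3},
\[
 \sup_{t\le T^\e}\Bigl(\|\varpi_A^\e-\varpi_n\|_{L^1\cap L^\infty}
 +\|v^\e-u_n\|_2+\|\fs^\e-\fs_n\|_2\Bigr)\lesssim\Lambda^2(\e+\kappa)^{1/8}\to0 .
\]
Thus (iii) follows from Proposition~\ref{prop:approx}(c).
\end{proof}

\begin{proof}[Proof of Theorem D]
We argue as in \cite{BCK}. The weak--strong uniqueness theorem of \cite{BDS}
states that an Euler solution in $C([0,T];L^2)$ with symmetric gradient in
$L^1(0,T;L^\infty)$ coincides with every weak solution that has the same datum
and satisfies $\|u(t)\|_2\le\|u_0\|_2$. So each limit $u$ in Theorem~C(iii)
equals $u^{\rm reg}$ on $[0,T_*)$. Taking the curl gives
$\varpi=\varpi^{\rm reg}$ there.

The limits are continuous in time with values in $L^2\times(L^1\cap L^p)$. They
therefore provide the extension to $T_*$, and they all agree on $[0,T_*]$. Every
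sequence $\e_j\to0$ has a subsequence converging to this one limit on $[0,T_*]$.
Hence the whole family converges there.
\end{proof}

\appendix

\section{Local theory for the kinetic equation}\label{sec:app}

We prove Lemma~\ref{lem:local}. The argument is of a standard kind, but we need
$\eta_0$ to be independent of $\nu$. Let $W=H\cap D$. Steps 1--3 also allow
$\eta=0$.

\emph{Step 1: cutoffs and negative parts.} Smooth cutoffs $\chi(\xi/R)$ are
uniformly bounded on $W$ and converge strongly to the identity. For Landau this
is Leibniz' rule. For Boltzmann it follows from
$\int_{\mathsf d\le1}\mathsf d^{-1-2s}dy'\lesssim\langle y\rangle^{-1}$. The same
then holds on $W^*$, and $C_c^\infty$ is dense in $W$. We also have
\begin{equation}\label{eq:neg}
 |(\mu+f)_-|_H\le|f|_H,\qquad|(\mu+f)_-|_D\lesssim|f|_D .
\end{equation}
To see this, let $\psi=f/\sqrt{\mu_*}$ and let $\mathsf m=\mu/\sqrt{\mu_*}$, a
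centered Gaussian. The function $(\mathsf m+\psi)_-$ is at most $|\psi|$, and it
vanishes unless $\mathsf m<|\psi|$. For Landau, use
$|\nabla_y\mathsf m|\lesssim|y|\mathsf m$ and $y\times\nabla_y\mathsf m=0$. For
Boltzmann, use
$|\mathsf m(y)-\mathsf m(y')|\lesssim\mathsf d\min\{\mathsf m(y),\mathsf m(y')\}$
for $\mathsf d\le1$, and the integral above.

\emph{Step 2: the chain rule.} Let $f\in L^2_{\tau,x}W$ and
$g=(\p_\tau+\xi\cdot\nabla)f\in L^2_{\tau,x}W^*$. Then $f\in C_\tau L^2_xH$, and
with $F=\mu+f$,
\begin{equation}\label{eq:chain}
 \frac12\frac d{d\tau}\int|f|_H^2\,dx=\int\langle g,f\rangle\,dx,\qquad
 \frac12\frac d{d\tau}\int|F_-|_H^2\,dx=-\int\langle g,F_-\rangle\,dx .
\end{equation}
Indeed, mollification in $x$ and cutoff in $\xi$ commute with
$\p_\tau+\xi\cdot\nabla$. After these operations the transport term lies in
$L^2_{\tau,x}H$ and integrates to zero, so the usual chain rule applies
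\cite{LM}. Applied to differences, it shows that the approximations converge in
$C_\tau L^2_xH$. The sources converge strongly in $L^2_{\tau,x}W^*$. By
\eqref{eq:neg} the negative parts converge weakly in $L^2_{\tau,x}W$. This
proves \eqref{eq:chain}.

\emph{Step 3: existence and uniqueness.} Use $\tau/\nu\in[0,1]$ as time. Let
$\bar M$ be a constant Maxwellian with $|\bar M-\mu_*|_W\lesssim\eta_0$. The
equation for $f=F-\bar M$ is
\[
 f'+\nu\,\xi\cdot\nabla f+Lf=g,\qquad g=2Q(\bar M-\mu_*,f)+Q(f,f).
\]
For given $g$, the linear problem has a unique solution, and
$\|f\|_X\lesssim\|f(0)\|+\|g\|_{L^2H^7_xD^*}$ uniformly in $\nu$. To construct
it, truncate the symbol $ik\cdot\xi$ of the transport term to a bounded
skew-adjoint operator, apply the variational theory of \cite{LM}, and take a weak
limit. The bound and uniqueness follow from \eqref{eq:chain} and
$\langle Lf,f\rangle\ge c|f|_D^2-C|f|_H^2$.

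By \eqref{eq:Q3}, $Q$ is a bounded bilinear map from $X\times X$ to
$L^2H^7_xD^*$, and $Q(\bar M-\mu_*,\cdot)$ has norm $O(\eta_0)$. For small
$\eta_0$ the contraction principle gives a solution whenever
$\|f(0)\|\le2\eta_0$. By the implicit function theorem it depends smoothly on
$(\bar M,f(0))$. Any other solution in $X$ lies in the contraction ball on short
intervals, so it is the same. Taking $\bar M=\mu$ and iterating gives the
continuation statement.

\emph{Step 4: nonnegativity.} We have $\langle Q(F_+,F_+),F_-\rangle\ge0$. Indeed,
$F_+$ and $F_-$ can be approximated in $W$ by nonnegative test functions with
disjoint supports. For these the Landau pairing vanishes, and the Boltzmann
pairing reduces to its gain term. Insert $F_+=F+F_-$ and $F=\mu+f$. Then
\eqref{eq:Q2}, \eqref{eq:Q3} and \eqref{eq:neg} give
\begin{align*}
 -\langle Q(F,F),F_-\rangle
 &\le-\langle LF_-,F_-\rangle
 +\bigl\langle Q(2(\mu-\mu_*)+2f+F_-,F_-),F_-\bigr\rangle\\
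 &\le-(c-C\eta_0)|F_-|_D^2+C|F_-|_H^2+C|f|_D|F_-|_H|F_-|_D\\
 &\le C(1+|f|_D^2)|F_-|_H^2 .
\end{align*}
Since $\sup_x|f|_D^2$ is integrable in time, \eqref{eq:chain} and Gronwall's
inequality give $F_-=0$.

\emph{Step 5: smoothness.} We apply Angenent's parameter trick \cite{An} to the
Galilean group. For small $(x_0,h)$, let $F^{x_0,h}$ be the solution with datum
$F_0(x+x_0,\xi+h)$ and $\bar M=\mu(\cdot+h)$. These data depend smoothly on
$(x_0,h)$. By Step 3, so does $F^{x_0,h}-\bar M\in X$, on any compact interval
where $\|F-\mu\|<\eta_0$.

The function $F^{x_0,h}(\tau,x-x_0-\tau h,\xi-h)$ solves \eqref{eq:fast} with
datum $F_0$. Since $\eta>0$, \eqref{eq:Q1} shows that it and $F$ are both strong
solutions for the reference Maxwellian $\mu$. For that reference $F-\mu$ has norm
at most $2\eta_0$. By Step 3 with $\eta=0$ the two coincide, that is,
\[
 F^{x_0,h}(\tau,x,\xi)=F(\tau,x+x_0+\tau h,\xi+h).
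\]
Differentiating at $(x_0,h)=0$ shows that
$\nabla_x^j(\tau\nabla_x+\nabla_\xi)^k(F-\mu)\in X$ for all $j,k$. Hence all
$(x,\xi)$-derivatives of $F-\mu$ lie in $X$, and the equation holds classically.
\qed

\end{document}
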